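\documentclass[fleqn]{amsart}

\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Kbar}{\overline{\mathbb{K}}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title{Descendents of a Leonard system by restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tanaka's classification of the descendents of a Leonard system over an arbitrary field, and of his two characterization theorems for balanced bilinear forms.
Up to affine isomorphism, a Leonard system is determined by two functions on $\{0,1,\dots,d\}$, and passing to a descendent restricts both to an interval.
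So a descendent with given diameter and endpoint is essentially unique, and it suffices to exhibit one.
\end{abstract}

\maketitle

\section{Introduction}

Leonard systems were introduced by Terwilliger \cite{T01} as a linear algebraic setting for Leonard's theorem \cite{L82} on the $q$-Racah polynomials and their relatives.
They are classified by their parameter arrays, which are listed in \cite{T05}.

Tanaka \cite{Ta09} calls a Leonard system $\Phi'$ a \emph{descendent} of a Leonard system $\Phi$ when the underlying spaces are paired by a \emph{balanced} bilinear form (\S\ref{sec:form}).
The notion comes from subsets of minimal width and dual width in $Q$-polynomial distance-regular graphs \cite{BGKM,HS07,Ta11}.
He characterized descendents by two conditions on the parameter arrays \cite[(5.5)]{Ta09}, classified them in parametric form \cite[(6.9)]{Ta09}, and showed that the form alone forces the existence of $\Phi'$ \cite[(7.3)]{Ta09}.
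For the related subject of contiguity relations in the Askey scheme, see \cite{CMVZ}.

The classification is obtained in \cite{Ta09} by deriving three families of equations for the unknown array of $\Phi'$ and solving them case by case, with a further argument where they degenerate.
Uniqueness of descendents was later read off from the answer \cite[\S 3]{Ta11}.
We reverse this order.
Uniqueness has a direct proof with no cases, and then no equations remain to be solved: one descendent suffices, and shifting the arguments in the formulas for $\Phi$ provides it.
The same uniqueness argument gives \cite[(7.3)]{Ta09}, with ``full rank'' weakened to ``nonzero''.

Several ingredients are borrowed.
Our coordinates are those of the standard basis \cite{T04}, and the function $y$ below is the dual switching element of Nomura and Terwilliger \cite{NT08}.
Tanaka's proof of \cite[(5.5)]{Ta09} also rests on this element, and ours is a shortened version of it in coordinates.
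The parity obstructions come from the same identity as his.
That the idempotents determine a Leonard system up to affine transformation is known as well; see \cite[\S 7]{Ta09}, \cite[\S 20]{NT20}.
The only results used without proof are Terwilliger's facts on parameter arrays, stated in \S\ref{sec:LS} and the appendix.

In \S\ref{sec:LS} we realize a Leonard system on a space of functions, and in \S\ref{sec:form} we express balanced forms in these terms.
\S\ref{sec:arrays} contains the characterization by parameter arrays (Theorem \eqref{thm:arrays}) and uniqueness.
The classification is Theorem \eqref{thm:class} in \S\ref{sec:class}.
In \S\ref{sec:converse} we recover $\Phi'$ from the form (Theorem \eqref{thm:converse}).
The appendix records the list of parameter arrays.

\section{Leonard systems}\label{sec:LS}

Let $V$ be a vector space of dimension $d+1\geqslant 2$ over a field $\K$.
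A \emph{Leonard system} on $V$, of \emph{diameter} $d$, is a sequence
\begin{equation*}
\Phi=\bigl(A;A^*;\{E_i\}_{i=0}^d;\{E_i^*\}_{i=0}^d\bigr)
\end{equation*}
in $\operatorname{End}(V)$ with the following properties.
The map $A$ has distinct eigenvalues $\theta_0,\dots,\theta_d\in\K$ with eigenprojections $E_0,\dots,E_d$; likewise $A^*$ has distinct eigenvalues $\theta_i^*\in\K$ with eigenprojections $E_i^*$; and each of $E_i^*AE_j^*$, $E_iA^*E_j$ is zero for $|i-j|>1$ and nonzero for $|i-j|=1$.
Two Leonard systems are \emph{isomorphic} if a linear bijection carries one to the other.

By \cite[Theorem 3.2]{T01}, $V$ has a basis $w_0,\dots,w_d$ such that
\begin{equation}\label{split}
Aw_j=\theta_jw_j+w_{j+1},\qquad A^*w_j=\theta_j^*w_j+\varphi_jw_{j-1}\qquad(0\leqslant j\leqslant d),
\end{equation}
where $w_{-1}=w_{d+1}=0$ and $\varphi_1,\dots,\varphi_d$ are nonzero scalars determined by $\Phi$.
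Reversing the order of the $E_i$ gives a Leonard system $\Phi^{\Downarrow}$, whose corresponding scalars are written $\phi_1,\dots,\phi_d$.
The \emph{parameter array} $p(\Phi)=(\theta_i;\theta_i^*;\varphi_i;\phi_i)$ determines $\Phi$ up to isomorphism, and satisfies
\begin{gather}
\frac{\theta_{i-2}-\theta_{i+1}}{\theta_{i-1}-\theta_i}=\frac{\theta_{i-2}^*-\theta_{i+1}^*}{\theta_{i-1}^*-\theta_i^*}\qquad(2\leqslant i\leqslant d-1),\label{recurrence}\\
\varphi_i-\phi_i=(\theta_i^*-\theta_{i-1}^*)\sum_{\ell=0}^{i-1}(\theta_\ell-\theta_{d-\ell})\qquad(1\leqslant i\leqslant d);\label{difference}
\end{gather}
see \cite[Theorem 1.9, Lemma 6.5]{T01}.
For $i=1$ and $i=d$ the sum equals $\theta_0-\theta_d$, so
\begin{equation}\label{ends}
\varphi_1\ne\phi_1,\qquad\varphi_d\ne\phi_d.
\end{equation}

An \emph{affine transformation} replaces $A,A^*$ by $\xi A+\zeta I$, $\xi^*A^*+\zeta^*I$, where $\xi\xi^*\ne0$.
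The basis $\{\xi^jw_j\}$ shows that the new parameter array is
\begin{equation}\label{affine}
(\xi\theta_i+\zeta;\ \xi^*\theta_i^*+\zeta^*;\ \xi\xi^*\varphi_i;\ \xi\xi^*\phi_i).
\end{equation}
An \emph{affine isomorphism} is an affine transformation followed by an isomorphism.

Transposing every member of $\Phi$ gives a Leonard system $\Phi^{\mathsf T}$ on the dual space, and $\Phi^{\mathsf T}$ is isomorphic to $\Phi$.
Indeed, in an eigenbasis for $A^*$ the matrix of $A$ is tridiagonal with nonzero entries next to the diagonal, so a diagonal matrix conjugates it to its transpose.

We regard $\K^{d+1}$ as the algebra of functions on $\{0,\dots,d\}$, and put
\begin{gather*}
x(i)=\theta_i^*,\qquad y(i)=\frac{\phi_1\cdots\phi_i}{\varphi_1\cdots\varphi_i}\qquad(0\leqslant i\leqslant d),\\
\sP_j=\spn\{1,x,\dots,x^j\},\qquad\sQ_j=y\sP_j\qquad(0\leqslant j\leqslant d).
\end{gather*}
As $x$ is injective and $y$ has no zeros, $\sP_j$ and $\sQ_j$ have dimension $j+1$.

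\begin{prop}\label{model}
We can identify $V$ with $\K^{d+1}$ so that \textup{(i)--(iii)} hold:
\begin{enumerate}
\item $A^*$ is multiplication by $x$, and $E_i^*V$ is the $i$th coordinate line.
\item $E_0V+\dots+E_jV=\sP_j$ and $E_{d-j}V+\dots+E_dV=\sQ_j$ for all $j$. Hence $E_jV=\sP_j\cap\sQ_{d-j}$.
\item The tridiagonal matrices that preserve every $\sP_j$ and $\sQ_j$ form the space $\spn\{I,A\}$.
\end{enumerate}
\end{prop}

\begin{proof}
In \eqref{split} we have $w_0\in E_0^*V$ and $w_d\in E_dV$.
Since $w_i$ is a monic polynomial of degree $i$ in $A$ applied to $w_0$, the axioms give $E_i^*w_i=E_i^*A^iw_0\ne0$.
Also $(\theta_i^*-\theta_j^*)E_i^*w_j=\varphi_jE_i^*w_{j-1}$.
The same applies to the basis for $\Phi^{\Downarrow}$, which we scale to start at $w_0$, and which ends at some $u\in E_0V$.
Therefore
\begin{equation*}
E_i^*w_d=\Bigl(\prod_{j>i}\frac{\varphi_j}{\theta_i^*-\theta_j^*}\Bigr)E_i^*A^iw_0,\qquad
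E_i^*u=\Bigl(\prod_{j>i}\frac{\phi_j}{\theta_i^*-\theta_j^*}\Bigr)E_i^*A^iw_0.
\end{equation*}
Take coordinates in the basis $\{E_i^*u\}$.
Then (i) holds, $u=1$, and $w_d=y/y(d)$.
Since $A^*E_kV\subseteq E_{k-1}V+E_kV+E_{k+1}V$, the two sums in (ii) contain $\sP_j$ and $\sQ_j$ respectively, and the dimensions agree.

By (ii), a matrix preserves all $\sP_j,\sQ_j$ exactly when it preserves all $E_jV$, that is, when it is a polynomial in $A$ of degree at most $d$.
If the degree is $n\geqslant2$, then the $(n,0)$-entry is nonzero.
This proves (iii).
\end{proof}

After this identification we say that $\Phi$ is in \emph{standard form}.

\section{Balanced bilinear forms}\label{sec:form}

From now on $\Phi$ is in standard form, and $d',\rho,e$ are integers with
\begin{equation*}
1\leqslant d'\leqslant d,\qquad e=d-d',\qquad 0\leqslant\rho\leqslant e.
\end{equation*}
Let $V'=U_0\oplus\dots\oplus U_{d'}=U_0^*\oplus\dots\oplus U_{d'}^*$ be two decompositions of a vector space into lines.
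A nonzero bilinear form $(\cdot|\cdot):V\times V'\to\K$ is \emph{$\rho$-balanced} if
\begin{itemize}
\item[(B1)] $(E_i^*V|U_j^*)=0$ unless $i=\rho+j$;
\item[(B2)] $(E_iV|U_j)=0$ unless $j\leqslant i\leqslant j+e$.
\end{itemize}
A Leonard system $\Phi'$ on $V'$ is a \emph{$\rho$-descendent} of $\Phi$ if there is such a form for $U_j=E_j'V'$, $U_j^*=E_j^{*\prime}V'$.
Here and below, primes mark the objects attached to $\Phi'$.

Let $W$ be the dual space of $V'$, with the dual decompositions $\{W_j\}$, $\{W_j^*\}$; thus $W_j$ annihilates $U_k$ for $k\ne j$.
A bilinear form is the same as a linear map $\pi:V\to W$, $v\mapsto(v|\cdot)$.
Define the \emph{restriction map}
\begin{equation*}
R:\K^{d+1}\to\K^{d'+1},\qquad(Rv)(j)=v(\rho+j).
\end{equation*}

\begin{lem}\label{translate}
Identify $W$ with $\K^{d'+1}$ in any way that makes $W_j^*$ the $j$th coordinate line for all $j$.
Then \textup{(B1)} says that $\pi v=\mu\cdot Rv$ for a fixed function $\mu$, and \textup{(B2)} says that
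\begin{equation}\label{flags}
\pi\sP_j\subseteq W_0+\dots+W_j,\qquad\pi\sQ_j\subseteq W_{d'-j}+\dots+W_{d'}\qquad(0\leqslant j\leqslant d').
\end{equation}
\end{lem}

\begin{proof}
(B1) means that $\pi$ maps $E_{\rho+j}^*V$ into $W_j^*$ and kills the other coordinate lines.
(B2) means that $\pi E_iV$ lies in both $\sum_{k\leqslant i}W_k$ and $\sum_{k\geqslant i-e}W_k$.
Now use \eqref{model}(ii).
\end{proof}

\section{Characterization and uniqueness of descendents}\label{sec:arrays}

\begin{thm}[{\cite[(5.5)]{Ta09}}]\label{thm:arrays}
A Leonard system $\Phi'$ over $\K$ of diameter $d'$ is a $\rho$-descendent of $\Phi$ if and only if \textup{(i)}, \textup{(ii)} hold:
\begin{enumerate}
\item $\theta_i^{*\prime}=\xi^*\theta_{\rho+i}^*+\zeta^*$ $(0\leqslant i\leqslant d')$ for some $\xi^*,\zeta^*\in\K$.
\item $\phi_i'/\varphi_i'=\phi_{\rho+i}/\varphi_{\rho+i}$ $(1\leqslant i\leqslant d')$.
\end{enumerate}
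In this case the $\rho$-balanced form is unique up to a scalar.
\end{thm}

\begin{proof}
Identify $W$ with $\K^{d'+1}$ by putting $\Phi^{\prime\mathsf T}$ in standard form.
The right-hand sides in \eqref{flags} become $\sP_j'$ and $\sQ_j'$.
For a balanced form, $\mu=\pi1\in\sP_0'$ is constant, so $\pi$ is a nonzero multiple of $R$.
Thus the form is unique up to a scalar, and it exists exactly when
\begin{equation*}
R\sP_j\subseteq\sP_j',\qquad R\sQ_j\subseteq\sQ_j'\qquad(0\leqslant j\leqslant d').
\end{equation*}
These inclusions give $Rx\in\spn\{1,x'\}$ and $Ry\in\K y'$, and they follow from these two conditions because $R$ is multiplicative.
The first condition is (i), since $Rx$ and $x'$ are not constant.
The second is (ii), on taking quotients of consecutive values.
\end{proof}

\begin{prop}\label{unique}
The $\rho$-descendents of $\Phi$ of diameter $d'$, if there are any, form a single affine isomorphism class.
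\end{prop}

\begin{proof}
Affine isomorphisms clearly take descendents to descendents.
For a descendent $\Phi'$ in standard form, \eqref{thm:arrays} gives
\begin{equation}\label{restricted}
\sP_j'=R\sP_j,\qquad\sQ_j'=R\sQ_j\qquad(0\leqslant j\leqslant d').
\end{equation}
The right-hand sides do not depend on $\Phi'$.
By \eqref{model}, neither do the $E_j'$, the $E_j^{*\prime}$, $\spn\{I,A'\}$ and $\spn\{I,A^{*\prime}\}$.
\end{proof}

\section{The descendents in parametric form}\label{sec:class}

Let $p(\Phi)$ be given as in \eqref{list}.
Call $(d',\rho)$ \emph{admissible} unless we are in one of the following situations:
\begin{itemize}
\item[(N1)] Case III with $d$ odd, or Case IV; and $d'$ is even or $\rho$ is odd.
\item[(N2)] Case III with $d$ even; and $d'$ is odd and at least $3$.
\end{itemize}
In Case III with $d$ even, the two components of $F(i)$ in \eqref{list} differ by $2h\,a^*(2i-1)$.
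This is nonzero because $\theta_1\ne\theta_0$ and $\theta_i^*\ne\theta_{i-1}^*$.
Hence
\begin{equation}\label{even}
\varphi_i\ne\phi_i\quad(1\leqslant i\leqslant d)\qquad\text{in Case III with $d$ even.}
\end{equation}

\begin{thm}[{\cite[(6.9)]{Ta09}}]\label{thm:class}
A Leonard system $\Phi'$ over $\K$ of diameter $d'$ is a $\rho$-descendent of $\Phi$ if and only if $(d',\rho)$ is admissible and $p(\Phi')$ has the form in the table below.
The primed parameters, including $\theta_0',\theta_0^{*\prime}$, are free apart from the relations shown.
\begin{center}\upshape\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{r|l|l}
& case of $\Phi$ & $p(\Phi')$\\ \hline
1 & I & $p_{d'}(\mathrm{I};q,h',h^{*\prime},r_1q^\rho,r_2q^\rho,sq^e,s^*q^{2\rho})$\\
2 & IA & $p_{d'}(\mathrm{IA};q,h^{*\prime},r',s')$,\quad $s'/r'=q^{e-\rho}s/r$\\
3 & II & $p_{d'}(\mathrm{II};h',h^{*\prime},r_1+\rho,r_2+\rho,s+e,s^*+2\rho)$\\
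4 & IIA & $p_{d'}(\mathrm{IIA};h',r+\rho,s+e,s^{*\prime})$\\
5 & IIB & $p_{d'}(\mathrm{IIB};h^{*\prime},r+\rho,s',s^*+2\rho)$\\
6 & IIC & $p_{d'}(\mathrm{IIC};r',s',s^{*\prime})$,\quad $s's^{*\prime}/r'=ss^*/r$\\
7 & III; $e,\rho$ even & $p_{d'}(\mathrm{III};h',h^{*\prime},r_1+\rho,r_2+\rho,s-e,s^*-2\rho)$\\
8 & III; $d,d'$ even, $\rho$ odd & $p_{d'}(\mathrm{III};h',h^{*\prime},r_2+\rho,r_1+\rho,s-e,s^*-2\rho)$\\
9 & III; $d$ even, $d'=1$, or & $p_1(\mathrm{IIC};r',s',s^{*\prime})$,\quad $s's^{*\prime}/r'=1-\phi_{\rho+1}/\varphi_{\rho+1}$\\
& IV; $d'=1$, $\rho\in\{0,2\}$ &\\
10 & IV; $d'=3$ & $p_3(\mathrm{IV};h',h^{*\prime},r,s,s^*)$
\end{tabular}
\end{center}
\end{thm}

\begin{proof}
The conditions in \eqref{thm:arrays} are unaffected by field extension, so we may assume that $\K$ is algebraically closed.

\emph{Step 1: admissibility is necessary.}
Let $\Phi'$ be a $\rho$-descendent.
By \eqref{thm:arrays}(ii) and \eqref{ends} for $\Phi'$, we have $\varphi_i\ne\phi_i$ for $i=\rho+1$ and $i=\rho+d'$.
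In (N1) one of these indices is even, whereas $\varphi_i=\phi_i$ for all even $i$.
In (N2) we have $\theta_i^*-\theta_{i-2}^*=4h^*(-1)^i$, so the quotients \eqref{recurrence} equal $-1$.
By \eqref{thm:arrays}(i) the same is true for $\Phi'$, which means that $\theta_{i-2}'+\theta_{i-1}'=\theta_i'+\theta_{i+1}'$.
As $d'$ is odd, $\theta_0'+\theta_1'=\theta_{d'-1}'+\theta_{d'}'$.
Then $\varphi_2'=\phi_2'$ by \eqref{difference}, so $\varphi_{\rho+2}=\phi_{\rho+2}$, contrary to \eqref{even}.

\emph{Step 2: one descendent in each row is enough.}
Let $(d',\rho)$ be admissible, so that one of the rows applies.
In row 9 we have $\varphi_{\rho+1}\ne\phi_{\rho+1}$, by \eqref{even} or \eqref{ends}.
So wherever $r'$ occurs, the relation shown determines it.
Each row is then left with $\theta_0',\theta_0^{*\prime}$ and two more free parameters.
One multiplies all $\theta_i'-\theta_0'$, the other multiplies all $\theta_i^{*\prime}-\theta_0^{*\prime}$, and their product multiplies all $\varphi_i',\phi_i'$.
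In a parameter array both must be nonzero, and the members of the row with this property form one orbit under \eqref{affine}.
By \eqref{unique}, it remains to find the array of one $\rho$-descendent in each row.

\emph{Step 3: one descendent.}
Row 10 contains $p(\Phi)$ itself.
In row 9 take $s'=s^{*\prime}=1$.
Then $\varphi_1'=-r'\ne0$ and $\phi_1'/\varphi_1'=1-1/r'=\phi_{\rho+1}/\varphi_{\rho+1}$, so \eqref{list} and \eqref{thm:arrays} apply; condition \eqref{thm:arrays}(i) is automatic for $d'=1$.

In rows 1--8 give each free parameter the value of its unprimed counterpart, except that $r'=rq^\rho$, $s'=sq^e$ in row 2.
The constraint on $r_1,r_2$ persists, since both its sides are multiplied by $q^{2\rho}$ or increased by $2\rho$.
The substitutions merely shift the arguments of the three functions in \eqref{list}:
\begin{equation*}
a'(m)=a(m+e),\qquad a^{*\prime}(m)=a^*(m+2\rho),\qquad F'(i)=F(i+\rho).
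\end{equation*}
Indeed, the parameters that change occur only in the following combinations, where $r$ stands for any of $r,r_1,r_2$:
\begin{center}
\begin{tabular}{l|c|c|l}
& in $a$ & in $a^*$ & in $F$\\ \hline
I, IA & $sq^m$ & $s^*q^m$ & $rq^i$,\quad $s^*q^{2i}$,\quad $sq^d$\\
II, IIA, IIB & $m+s$ & $m+s^*$ & $i+r$,\quad $i+s^*-r$,\quad $s+d$\\
III & $m-s$ & $m-s^*$ & $i+r$,\quad $i-s^*-r$
\end{tabular}
\end{center}
In Case III the parities of $m$ and $d$ are kept because $e$ is even.
The parity of $i$ changes only in row 8, where the exchange of $r_1,r_2$ makes up for it.

Since the $\theta_i$ are distinct, $[n]\ne0$ for $0<|n|\leqslant d$.
So \eqref{shape} gives, for $0\leqslant j<i\leqslant d'$,
\begin{equation}\label{candidate}
\begin{aligned}
\theta_i'-\theta_j'&=\frac{q^e[i-j]}{[i-j+e]}\,(\theta_{i+e}-\theta_j),\\
\theta_i^{*\prime}-\theta_j^{*\prime}&=q^\rho(\theta_{\rho+i}^*-\theta_{\rho+j}^*),\\
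(\varphi_i',\phi_i')&=\frac{q^{2\rho}[i][i-d'-1]}{[\rho+i][\rho+i-d-1]}\,(\varphi_{\rho+i},\phi_{\rho+i}).
\end{aligned}
\end{equation}
Nothing on the right vanishes, so by \eqref{list} this is the array of a Leonard system.
The last two lines give (i), (ii) of \eqref{thm:arrays}.
\end{proof}

\begin{rem}
For $j=i-1$ the coefficient in the first line of \eqref{candidate} does not depend on $i$.
Hence, after an affine transformation, the eigenvalues of a descendent are the moving sums $\theta_i'=\theta_i+\theta_{i+1}+\dots+\theta_{i+e}$.
In rows 9 and 10 this holds trivially.
\end{rem}

\section{Recovering $\Phi'$ from a balanced bilinear form}\label{sec:converse}

We return to an arbitrary field $\K$, and assume that $(d',\rho)$ is admissible.

\begin{lem}\label{exists}
$\Phi$ has a $\rho$-descendent of diameter $d'$ over $\K$.
\end{lem}

\begin{proof}
Step 3 above gives a descendent $\Phi'$ over the algebraic closure $\Kbar$; put it in standard form.
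By \eqref{model}(iii) and \eqref{restricted}, $\spn\{I,A'\}$ is defined by linear equations over $\K$, so it contains a nonscalar matrix with entries in $\K$.
After an affine transformation, $A'$ is this matrix and $A^{*\prime}$ is multiplication by $Rx$.
The eigenvalues of $A'$ lie in $\K$, because $A'$ is triangular in the basis $\{(Rx)^j\}_{j=0}^{d'}$ of $\K^{d'+1}$.
Thus $\Phi'$ is defined over $\K$, and \eqref{thm:arrays} applies.
\end{proof}

The next theorem is \cite[(7.3)]{Ta09}, except that full rank is a hypothesis there.

\begin{thm}\label{thm:converse}
Let $\{U_j\}_{j=0}^{d'}$, $\{U_j^*\}_{j=0}^{d'}$ be decompositions of $V'$ into lines, and let $(\cdot|\cdot)$ be a nonzero bilinear form satisfying \textup{(B1)}, \textup{(B2)}.
Then the form has full rank, and $V'$ carries a Leonard system $\Phi'$ with $E_j'V'=U_j$ and $E_j^{*\prime}V'=U_j^*$ for all $j$.
This system is a $\rho$-descendent of $\Phi$, and it is unique up to affine transformation.
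\end{thm}

\begin{proof}
Write $\pi v=\mu\cdot Rv$ as in \eqref{translate}, and let the support of $\mu$ have $k+1$ points.
By interpolation, $\pi\sP_k$ and $\pi\sQ_k$ both consist of all functions vanishing off this support.
Comparing dimensions in \eqref{flags} gives $W_0+\dots+W_k=W_{d'-k}+\dots+W_{d'}$, so $k=d'$.
Thus the form has full rank, and after rescaling the coordinates of $W$ we have $\pi=R$.
Now all inclusions in \eqref{flags} are equalities by dimension, whence
\begin{equation*}
W_j=R\sP_j\cap R\sQ_{d'-j}\qquad(0\leqslant j\leqslant d').
\end{equation*}
Let $\Psi$ be the descendent from \eqref{exists}, in standard form on $\K^{d'+1}=W$.
By \eqref{model} and \eqref{restricted}, its eigenspaces are the $W_j$ and the $W_j^*$.
So $\Phi'=\Psi^{\mathsf T}$ has the required eigenspaces, and the given form makes it a $\rho$-descendent.
Uniqueness follows from \eqref{model}(iii), applied to $\Phi'$ and to $\Phi'$ with its starred and unstarred members exchanged.
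\end{proof}

\appendix

\section{The parameter arrays in factored form}

Below is Terwilliger's list, with the cases and parameters named as in \cite[(A.1)]{Ta09}.
The parameters lie in $\Kbar$, with $q\ne0$.
The scalars $\theta_0,\theta_0^*$ are arbitrary and are left out of the notation.
Set $q=1$ in Cases II, IIA, IIB, IIC and $q=-1$ in Case III, and put
\begin{equation*}
[n]=\begin{cases}
1-q^n&\text{in Cases I, IA},\\
1&\text{in Case III with $n$ odd},\\
n&\text{otherwise}.
\end{cases}
\end{equation*}
Outside Case IV, each family is described by two scalar functions $a,a^*$ and one pair-valued function $F$:
\begin{equation}\label{shape}
\begin{aligned}
\theta_i-\theta_j&=q^{-i}[i-j]\,a(i+j),\\
\theta_i^*-\theta_j^*&=q^{-i}[i-j]\,a^*(i+j),\\
(\varphi_i,\phi_i)&=q^{-2i}[i][i-d-1]\,F(i).
\end{aligned}
\end{equation}
The formulas in \cite{T05,Ta09} are those with $j=0$, and the others follow by subtraction.
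In Case I we have expanded the factor $(r_1-s^*q^i)(r_2-s^*q^i)/s^*$ of $\phi_i$, so that $s^*=0$ needs no separate formula.

\begin{thm}[{\cite[Examples 5.3--5.15, Theorem 5.16]{T05}}]\label{list}
A sequence $(\theta_i;\theta_i^*;\varphi_i;\phi_i)$ in $\K$ is the parameter array of a Leonard system of diameter $d$ if and only if the $\theta_i$ are distinct, the $\theta_i^*$ are distinct, all $\varphi_i,\phi_i$ are nonzero, and it has one of the following forms.
\begin{itemize}\upshape
\setlength{\itemsep}{4pt}
\item $p_d(\mathrm{I};q,h,h^*,r_1,r_2,s,s^*)$, with $r_1r_2=ss^*q^{d+1}$:\\
$a(m)=h(1-sq^{m+1})$,\quad $a^*(m)=h^*(1-s^*q^{m+1})$,\\
$F(i)=hh^*q\,\bigl((1-r_1q^i)(1-r_2q^i),\ sq^{d+1}-(r_1+r_2)q^i+s^*q^{2i}\bigr)$.

\item $p_d(\mathrm{IA};q,h^*,r,s)$:\\
$a(m)=-sq^{m+1}$,\quad $a^*(m)=h^*$,\quad $F(i)=h^*q\,(-rq^i,\ sq^{d+1}-rq^i)$.

\item $p_d(\mathrm{II};h,h^*,r_1,r_2,s,s^*)$, with $r_1+r_2=s+s^*+d+1$:\\
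$a(m)=h(m+1+s)$,\quad $a^*(m)=h^*(m+1+s^*)$,\\
$F(i)=hh^*\bigl((i+r_1)(i+r_2),\ (i+s^*-r_1)(i+s^*-r_2)\bigr)$.

\item $p_d(\mathrm{IIA};h,r,s,s^*)$:\\
$a(m)=h(m+1+s)$,\quad $a^*(m)=s^*$,\\
$F(i)=hs^*(i+r,\ i+r-s-d-1)$.

\item $p_d(\mathrm{IIB};h^*,r,s,s^*)$:\\
$a(m)=s$,\quad $a^*(m)=h^*(m+1+s^*)$,\quad $F(i)=h^*s\,(i+r,\ r-s^*-i)$.

\item $p_d(\mathrm{IIC};r,s,s^*)$:\\
$a(m)=s$,\quad $a^*(m)=s^*$,\quad $F(i)=(r,\ r-ss^*)$.

\item $p_d(\mathrm{III};h,h^*,r_1,r_2,s,s^*)$, with $r_1+r_2=-s-s^*+d+1$:\\
$a(m)=2h$,\quad $a^*(m)=2h^*$\quad for even $m$,\\
$a(m)=2h(m+1-s)$,\quad $a^*(m)=2h^*(m+1-s^*)$\quad for odd $m$,\\
and $F(i)$ is $-4hh^*$ times\\[2pt]
$\begin{cases}
(i+r_1,\ r_1+s^*-i)&d\text{ even, }i\text{ even},\\
(i+r_2,\ r_2+s^*-i)&d\text{ even, }i\text{ odd},\\
(1,\ 1)&d\text{ odd, }i\text{ even},\\
\bigl((i+r_1)(i+r_2),\ (i-s^*-r_1)(i-s^*-r_2)\bigr)&d\text{ odd, }i\text{ odd}.
\end{cases}$

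\item $p_3(\mathrm{IV};h,h^*,r,s,s^*)$, with $d=3$ and $\operatorname{char}\K=2$:\\
$(\theta_i-\theta_0)_{i=1}^3=h\,(s+1,1,s)$,\quad $(\theta_i^*-\theta_0^*)_{i=1}^3=h^*(s^*+1,1,s^*)$,\\
$(\varphi_i)_{i=1}^3=hh^*(r,\ 1,\ r+s+s^*)$,\\
$(\phi_i)_{i=1}^3=hh^*(r+s+ss^*,\ 1,\ r+s^*+ss^*)$.
\end{itemize}
\end{thm}

\begin{thebibliography}{99}

\bibitem{BGKM}
A. E. Brouwer, C. D. Godsil, J. H. Koolen and W. J. Martin, Width and dual width of subsets in polynomial association schemes, J. Combin. Theory Ser. A 102 (2003) 255--271.

\bibitem{CMVZ}
N. Cramp\'e, L. Morey, L. Vinet and M. Zaimi, Contiguity relations for finite families of orthogonal polynomials in the Askey scheme, arXiv:2504.20802.

\bibitem{HS07}
R. Hosoya and H. Suzuki, Tight distance-regular graphs with respect to subsets, European J. Combin. 28 (2007) 61--74.

\bibitem{L82}
D. A. Leonard, Orthogonal polynomials, duality and association schemes, SIAM J. Math. Anal. 13 (1982) 656--663.

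\bibitem{NT08}
K. Nomura and P. Terwilliger, The switching element for a Leonard pair, Linear Algebra Appl. 428 (2008) 1083--1108; arXiv:math/0608623.

\bibitem{NT20}
K. Nomura and P. Terwilliger, Idempotent systems, arXiv:2004.14997.

\bibitem{Ta09}
H. Tanaka, A bilinear form relating two Leonard systems, Linear Algebra Appl. 431 (2009) 1726--1739; arXiv:0807.0385.

\bibitem{Ta11}
H. Tanaka, Vertex subsets with minimal width and dual width in $Q$-polynomial distance-regular graphs, Electron. J. Combin. 18 (2011) P167; arXiv:1011.2000.

\bibitem{T01}
P. Terwilliger, Two linear transformations each tridiagonal with respect to an eigenbasis of the other, Linear Algebra Appl. 330 (2001) 149--203; arXiv:math/0406555.

\bibitem{T04}
P. Terwilliger, Leonard pairs and the $q$-Racah polynomials, Linear Algebra Appl. 387 (2004) 235--276; arXiv:math/0306301.

\bibitem{T05}
P. Terwilliger, Two linear transformations each tridiagonal with respect to an eigenbasis of the other; comments on the parameter array, Des. Codes Cryptogr. 34 (2005) 307--332; arXiv:math/0306291.

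\end{thebibliography}

\end{document}
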